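\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Gnp}{{\mathcal G}(n,p)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Localization Number of Connected Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The localization number $\zeta(G)$ is the least number of distance probes per round with which one can find an invisible moving robber in $G$. We determine it asymptotically for $\Gnp$ whenever $d=pn$ satisfies $d-\log n\gg\log\log n$ and $d\ll n$. This includes polylogarithmic degrees and the windows in which the diameter changes. We also prove the conjecture of Dudek, Frieze and Pegden that for dense random graphs $\zeta(G)$ is strictly smaller than the metric dimension.
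\end{abstract}

\section{Introduction}

In a pursuit game on a graph, a team of searchers looks for a fugitive who moves along the edges, and one asks how large the team has to be. In the \emph{localization game} the fugitive, called the robber, is invisible. In every round the cops place $k$ sensors on vertices of their choice, the robber stays put or moves to a neighbour, and each sensor reports its distance to her. The cops win once the reports determine her position. The least $k$ for which they can force a win on a connected graph $G$ is the \emph{localization number} $\zeta(G)$. The least $k$ for which one round suffices is the \emph{metric dimension} $\beta(G)$. The game goes back to Seager~\cite{Seager} for $k=1$, and to~\cite{Bosek,HJK} in general.

We study the game on the binomial random graph $G\in\Gnp$, and write $d:=pn$. All statements about $G$ are meant to hold \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to $1$. Dudek, Frieze and Pegden~\cite{DFP} treated graphs of diameter two. They found the asymptotic value of $\zeta(G)$ for $n^{-o(1)}\le p\le 1-3\log\log n/\log n$, so we may assume that $d\ll n$. To our knowledge, the best bounds for sparser graphs are those of Dudek, English, Frieze, MacRury and Pra\l{}at~\cite{DEFMP}. They proved that if $d\gg\log n$, $d^i\ll n$ and $d^{i+1}/n-2\log n\to\infty$, then
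\begin{equation}\label{eq:old}
(\log d-3\log\log n)\frac n{d^i}\le\zeta(G)\le(1+o(1))(\log d+2\log\log n)\frac n{d^i}.
\end{equation}
These bounds match only when $\log d\gg\log\log n$, and the lower one is void for $d\le\log^3n$. When $d^i/n$ tends to a positive constant and $d\ge\log^{3+\eps}n$, they determined $\zeta(G)$ up to a constant factor. They left open the range in which $d^i/n$ tends to infinity but the diameter has not yet dropped to $i$. The range $d=O(\log n)$ was not covered.

\bigskip

In this paper we give one asymptotic formula for all of these ranges. It reflects three effects. First, the cops must shrink the set of possible positions faster than it grows, and this is governed by the most common report of a sensor. Second, in the last round they must separate all neighbours of a vertex. This can be the harder task, and for polylogarithmic $d$ it matters that there are about $n^k$ ways of placing the sensors. Third, when $d$ is close to $\log n$ the cops gain by using sensors of unusual degree, while the robber, as it turns out, gains nothing by hiding at such vertices.

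Several ingredients come from earlier work. Random sensors, and the idea of finding two indistinguishable neighbours of a vertex, are from~\cite{DFP}. The strategy of keeping the robber in one large class is from~\cite{DEFMP}. The quantity $d^i/n+e^{-d^{i+1}/n}$ appears in the bounds of Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP} on $\beta(G)$. \'Odor and Thiran~\cite{OT} showed that the most common report governs the search for a robber who cannot move. D\'iaz, Hartle and Moore~\cite{DHM} used the dependence of neighbourhood sizes on the degree to bound $\beta(G)$ for $d$ of order $\log n$. Our interpolation between a first and a second moment is Gallager's device from coding theory~\cite{Gallager}.

Section~\ref{sec:results} contains the statements, Section~\ref{sec:prelim} the probabilistic tools, and Section~\ref{sec:game} the form of the game that we use. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:beta} compares $\zeta(G)$ with $\beta(G)$.

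\section{Results}\label{sec:results}

Let $\varphi(x):=x\log x-x+1$. For $d>\log n$, let $a_-<1<a_+$ be the two solutions of $d\varphi(x)=\log n$. The degrees of $G$ range roughly from $a_-d$ to $a_+d$. We always have $a_+\le e$, and $a_\pm=1+O(\sqrt{\log n/d})$. Define
\[
\gamma(x):=\max_{j\in\mathbb Z}\Big(e^{-xd^j/n}-e^{-xd^{j+1}/n}\Big),\qquad
\gamma:=\min_{a_-\le x\le a_+}\gamma(x).
\]
Informally, $\gamma(x)$ is the frequency of the most common report of a sensor of degree $xd$. For $0<z<1$ let $\psi_t(z):=-\log(z^t+(1-z)^t)$ and
\[
\kappa_1(z):=\frac{\log d}{\log(1/z)},\qquad
\kappa_2(z):=\inf_{1<t\le2}\frac{t\log d-\log\log n}{\psi_t(z)},\qquad
\kappa:=\max\{\kappa_1,\kappa_2\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $d-\log n\gg\log\log n$ and $d\ll n$. Then a.a.s.\ $G\in\Gnp$ satisfies
\[
\zeta(G)\sim\kappa(\gamma).
\]
\end{theorem}

The formula is simpler when the degrees are concentrated. Part~(i) below closes the gap in~\eqref{eq:old} under a weaker hypothesis. Parts~(ii) and~(iii) cover the windows in which the diameter changes.

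\begin{corollary}\label{cor:main}
Suppose that $\log n\ll d\ll n$, and let $i=i(n)\in\mathbb N$. The following hold a.a.s.
\begin{itemize}
\item[(i)] If $d^i\ll n$ and $d^{i+1}/n\ge(1+\eps)\log d$ for a fixed $\eps>0$, then
\[
\zeta(G)\sim\frac{n\log d}{d^i}.
\]
\item[(ii)] If $d^i\ll n\ll d^{i+1}$ and $d\gg\log n\,(\log\log n)^2$, then
\[
\zeta(G)\sim\frac{\log d}{d^i/n+e^{-d^{i+1}/n}}.
\]
\item[(iii)] If $d^i/n\to A\in(0,\infty)$, then $\zeta(G)\sim\kappa(\max\{e^{-A},1-e^{-A}\})$. In particular, $\zeta(G)\sim\log_2(d^2/\log n)$ if $A=\log2$, and
\[
\zeta(G)\sim\frac{2\log d}{-\log\big(e^{-2A}+(1-e^{-A})^2\big)}\qquad\text{if }\log d\gg\log\log n.
\]
\end{itemize}
\end{corollary}

The graph is a.a.s.\ connected if and only if $d-\log n\to\infty$, so only a narrow range remains. After passing to a subsequence, it is covered by the next theorem.

\begin{theorem}\label{thm:window}
Suppose that $1\ll d-\log n=O(\log\log n)$, $d^i\ll n$ and $d^{i+1}/n\to A\in(0,\infty]$. Then a.a.s.
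\[
(1-o(1))\frac{\log d}{\log 2}\le\zeta(G)\le(1+o(1))\frac{\log d}{\min\{\log2,eA\}}.
\]
\end{theorem}

These bounds match unless $0<A<(\log2)/e$. In that one case we do not determine the leading constant. We expect it to depend on the numbers of vertices of each bounded degree.

\bigskip

It was conjectured in~\cite{DFP}, and left open in~\cite{DEFMP}, that $\zeta(G)<\beta(G)$ when $d=n^{\alpha}$ with $2/3<\alpha<1$. This is true, although the two parameters agree to first order.

\begin{theorem}\label{thm:beta}
Suppose that $d=n^{\alpha+o(1)}$ for a fixed $\alpha\in(1/2,1)$. Then a.a.s.
\begin{gather*}
\zeta(G)=\big(\log d-2\log\log d+O(1)\big)\frac nd,\\
(\log d-\log\log d-2)\frac nd\le\beta(G)\le(\log d+\log\log d+1)\frac nd.
\end{gather*}
In particular, $\zeta(G)<\beta(G)$ and $\zeta(G)\sim\beta(G)$.
\end{theorem}

\section{Notation and Probabilistic Preliminaries}\label{sec:prelim}

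\subsection{Notation and Convention}

We assume throughout that $d-\log n\to\infty$ and $d\ll n$. Logarithms are natural unless a base is shown, $f\ll g$ means $f=o(g)$, and we omit roundings that do not matter. The letter $\eps$ denotes a small positive constant. We set
\[
\eta:=d^{-1/10},\qquad r:=\lceil 3n\log d/d\rceil.
\]
It suffices to prove each result along some subsequence of any given sequence of values of $n$. We may therefore assume that any quantity has a limit in $[0,\infty]$.

Let $\Ss(v,j)$ and $\Nn(v,j)$ be the sets of vertices at distance exactly $j$ and at most $j$ from $v$. Both are empty for $j<0$. For $X\subseteq V$ let $\Nn(X,j):=\bigcup_{v\in X}\Nn(v,j)$.

To \emph{expose} a set is to reveal all vertex pairs that meet it. Exposing $\Nn(X,j-1)$ by breadth-first search determines $\Nn(v,j)$ for every $v\in X$, and leaves all other pairs independent. We never condition on a global a.a.s.\ event. When an exposure argument uses an earlier lemma, we bound the probability that the exposed sets obey that lemma and the desired conclusion fails.

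\subsection{Concentration inequalities}

If $X$ is a sum of independent indicators with mean $\mu$, then Chernoff's bounds~\cite[Section~2.1]{JLR} give, for $0<\delta\le1$ and $u\ge\mu$,
\begin{equation}\label{eq:chern}
\Prob(|X-\mu|\ge\delta\mu)\le2e^{-\delta^2\mu/3},\qquad
\Prob(X\ge u)\le e^{-\mu\varphi(u/\mu)}\le(e\mu/u)^u.
\end{equation}
Indicators form a \emph{read-$2$ family} if they are functions of independent variables, each of which affects at most two of them. For such a family the first bound holds with $6$ in place of $3$~\cite[Theorem~1.1]{GLSS}. We also use Harris's inequality, which says that increasing events are positively correlated. Finally, if $(N_1,\dots,N_m)$ is multinomial and $f\ge0$ is non-increasing, then $\E\prod_jf(N_j)\le\prod_j\E f(N_j)$ by negative association~\cite{JP}.

\subsection{Degrees and expansion}

\begin{lemma}\label{lem:basic}
The following hold a.a.s.
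\begin{itemize}
\item[(a)] $G$ is connected and has maximum degree at most $3d$. If $d\ge\log^2n$, then all degrees are $(1+O(d^{-1/5}))d$.
\item[(b)] $|\Nn(X,1)|>n-r$ whenever $|X|\ge r$.
\item[(c)] If $d\le n^{2/3}$, $H\subseteq S\subseteq V$ and $|H|\le d^{1/10}$, then at most $8|S|$ edges of $G[S]$ meet $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Connectivity is classical, and the rest of~(a) follows from~\eqref{eq:chern}. The expected number of pairs of disjoint $r$-sets with no edge between them is at most $\binom nr^2e^{-pr^2}\le d^{-r}$, which gives~(b). For~(c), there are at most $(2n)^m$ choices of $H\subseteq S$ with $|S|=m$. Each fails with probability at most $\binom{|H|m}{8m}p^{8m}\le(|H|p)^{8m}\le n^{-2m}$.
\end{proof}

Let $\lambda_D$ be the expected number of vertices of degree $D$. The number $D=a_-d$ solves $D\log(ed/D)=d-\log n$. Hence $a_-d\to\infty$ if and only if $d-\log n\gg\log\log n$.

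\begin{lemma}\label{lem:degrees}
\begin{itemize}
\item[(a)] If $a_-d\to\infty$, then a.a.s.\ every vertex has degree $(1+O(\eta))xd$ for some $x\in[a_-,a_+]$.
\item[(b)] For every $x\in[a_-,a_+]$ there is an integer $D=(1+O(d^{-1/12}))xd+O(1)$ such that $\lambda_D\max\{1/d,d/n\}\gg\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d\ge\log^2n$, then $a_\pm=1+O(d^{-1/4})$. So (a) follows from Lemma~\ref{lem:basic}(a), and in~(b) we take $D=\lfloor d\rfloor$, for which $\lambda_D=\Omega(n/\sqrt d)$.

Let $d<\log^2n$. By Stirling's formula, $\lambda_D=\Theta(D^{-1/2}e^{g(D)})$ for $1\le D\le3d$, where $g(D):=\log n-d\varphi(D/d)$. The function $g$ is concave, with $g(a_\pm d)=0$, $g(d)=\log n$ and $g'(D)=\log(d/D)$. Hence $g(D)\le-\eta\log n\le-d^{2/5}$ for $D\ge(1+\eta)a_+d$. If $a_-\ge1/2$, the same holds for $D\le(1-\eta)a_-d$. If $a_-<1/2$, comparison with a geometric series gives $\sum_{D\le a_-d}\lambda_D=O((a_-d)^{-1/2})$. Part~(a) follows from Markov's inequality.

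For~(b), if $x\ge d^{-1/4}$, let $D$ be the integer nearest to $xd+(1-x)d^{2/3}$. By concavity, $g(D)\ge d^{-1/3}\log n-O(\log d)$. If $x<d^{-1/4}$, let $D:=\lceil xd\rceil+20$. Then $g'\ge\frac15\log d$ on $[xd,D]$, so $g(D)\ge4\log d$. In both cases $\lambda_D\ge d^3$.
\end{proof}

The next lemma sharpens the expansion estimates of~\cite{BMP,DHM}. Write $m_j=m_j(v):=\deg(v)d^{j-1}$.

\begin{lemma}\label{lem:spheres}
A.a.s., for all $v\in V$ and $j\ge1$,
\[
|\Ss(v,j)|\le(1+O(\eta))m_j,\qquad|\Nn(v,j)|\ge(1-O(\eta))\,n\,(1-e^{-m_j/n}).
\]
Consequently $|\Nn(v,j)|\le4d^j$ for all $j\ge0$, and $|\Nn(v,j)|\le(1+O(\eta))m_j$ if $j\ge2$ or $d\ge\log^2n$.
\end{lemma}

\begin{proof}
Fix $v$ with $\deg(v)\ge1$, and let $j^*\ge1$ be the first index with $m_{j^*}>n/\sqrt d$. We show by induction on $j\le j^*$ that
\[
(1-\eps_j)\,n\,(1-e^{-m_j/n})\le|\Ss(v,j)|\le(1+\eps_j)m_j.
\]
Here $\eps_1:=0$, $\eps_{j+1}:=\eps_j+4m_j/n+2\mu_j^{-1/10}$ and $\mu_j:=\min\{m_{j+1},n\}$. Note that $\eps_j=O(\eta)$ for all $j\le j^*$.

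Let $j<j^*$ and expose $\Nn(v,j-1)$. Then $|\Ss(v,j+1)|$ is binomial, with $n-|\Nn(v,j)|\ge n-3m_j$ trials and success probability $1-(1-p)^{|\Ss(v,j)|}$. By the concavity of $1-e^{-u}$, its mean lies between $(1-\eps_j-4m_j/n)\,n\,(1-e^{-m_{j+1}/n})$ and $(1+\eps_j)m_{j+1}$. By~\eqref{eq:chern}, the step fails with probability $\exp(-\Omega(\mu_j^{4/5}))$.

This probability is $n^{-\omega(1)}$ unless $j=1$ and $\deg(v)<\sqrt d$. The probability that $\deg(v)<\sqrt d$ and the first step fails is at most
\[
\exp\big(-d+2\sqrt d\log d-\Omega(d^{4/5})\big)=o(1/n).
\]
So a.a.s.\ all steps succeed for all $v$. For $j>j^*$ the upper bound is trivial, as $m_j>n$. The lower bound follows from Lemma~\ref{lem:basic}(b), since $|\Nn(v,j^*)|\ge r$.
\end{proof}

\begin{lemma}\label{lem:overlap}
A.a.s., for all distinct $u,v\in V$ and $j\ge1$:
\begin{itemize}
\item[(a)] $|\Nn(u,j)\cap\Nn(v,j)|=O(d^{j-1}\log d+d^{2j}/n)$;
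\item[(b)] if $\dist(u,v)\ge3$, then $|\Nn(u,j)\cap\Nn(v,j)|=O(d^{j-2}\log d+d^{2j}/n)$;
\item[(c)] if $\dist(u,v)\ge2$, then $|\Ss(u,j)\cap\Nn(v,j-1)|=O(d^{j-2}\log d+\deg(u)d^{2j-2}/n)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\sigma\in\{0,1\}$, let $Q_\sigma$ be the set of $w\in\Nn(u,j)$ with $\dist(v,w)\le\dist(u,w)-\sigma$. By symmetry it suffices to bound $|Q_0|$ for (a) and~(b), and $|Q_1|$ for~(c). Put
\[
X_t:=\Ss(u,t-1)\setminus\Nn(v,t-1-\sigma),
\]
and let $Z_t$ be the set of vertices of $\Ss(u,t)\cap\Nn(v,t-\sigma)$ with a neighbour in $X_t$. Take a shortest path $u=w_0,w_1,\dots$ to some $w\in Q_\sigma$, and the first $t$ with $\dist(v,w_t)\le t-\sigma$. Then $t\ge1$ and $w_t\in Z_t$. Hence
\begin{equation}\label{eq:Q}
|Q_\sigma|\le\sum_{t=1}^j4d^{j-t}|Z_t|.
\end{equation}

In (b) and~(c) the set $Z_1$ is empty, so we may assume that $t\ge1+\sigma$. Expose $\Nn(u,t-2)\cup\Nn(v,t-2-\sigma)$. This determines $X_t$ and $Y_t:=\Ss(v,t-1-\sigma)$. A vertex $w\in Z_t$ lies outside $\Nn(u,t-1)\cup\Nn(v,t-2-\sigma)$ and has a neighbour in $X_t$. Moreover, it lies in $Y_t$ or has a neighbour in $Y_t$. For different $w$ these events depend on disjoint sets of unexposed pairs. So $|Z_t|$ is bounded by a sum of independent indicators with mean
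\[
\mu_t\le p|X_t||Y_t|(1+d).
\]
By Lemma~\ref{lem:spheres}, $\mu_1=O(d^2/n)$ and $\mu_t=O(\deg(u)d^{2t-1-\sigma}/n)$ for $t\ge2$.

By~\eqref{eq:chern}, $|Z_t|\le e^2\mu_t+4\log n$ with probability at least $1-n^{-4}$. If $t\le2$ and $d\le n^{1/10}$, then $\mu_t\le n^{-1/2}$, and $|Z_t|<5$ with probability $1-O(n^{-5/2})$. Thus a.a.s., for all $u$ and $v$, we have $|Z_t|=O(\mu_t+\log d)$ for $t\le2$ and $|Z_t|=O(\mu_t+d)$ for $t\ge3$. Substituting into~\eqref{eq:Q} gives all three bounds.
\end{proof}

\subsection{The parameters $\gamma$ and $\kappa$}

\begin{observation}\label{obs}
\begin{itemize}
\item[(a)] If $\gamma>1/2$, then there is $i\ge1$ such that $\gamma(x)=e^{-xb}-e^{-xbd}$ for all $x\in[a_-,a_+]$, where $b:=d^i/n$. If $\gamma\to1$, then $b\to0$, $a_-bd\to\infty$ and $1-\gamma\sim\max_{a_-\le x\le a_+}(xb+e^{-xbd})$.
\item[(b)] Let $x\in[a_-,a_+]$. If $xd^{i+1}/n\to y\in(0,\infty)$, then $\gamma(x)\to\max\{e^{-y},1-e^{-y}\}$. If $\gamma(x)$ is bounded away from $1$, then such $i\ge1$ and $y$ exist along a subsequence.
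\item[(c)] If $z_n\to z\in[1/2,1)$, then $\kappa_1(z_n)\sim\kappa_1(z)$ and $\kappa_2(z_n)\sim\kappa_2(z)$. If also $\log d\gg\log\log n$, then $\kappa(z)\sim2\log d/\psi_2(z)$.
\item[(d)] If $z\ge1/2-o(1)$, and either $z\to1$ or $\log d\sim\log\log n$, then
\[
\kappa_2(z)\le\frac{2\log d-\log\log n}{\psi_2(z)}\le(1+o(1))\kappa_1(z).
\]
\end{itemize}
\end{observation}

\begin{proof}
The terms in the definition of $\gamma(x)$ are continuous in $x$ and sum to $1$. So if $\gamma>1/2$, the largest one has the same index for all $x$, and (a) follows. For~(b), choose $j$ with $d^{-1/2}\le xd^j/n<d^{1/2}$, and note that $\gamma(x)\to1$ if $xd^j/n$ tends to $0$ or $\infty$. Part~(c) holds because $\psi_t(z)/(t-1)$ extends to a positive continuous function on $[1,2]\times(0,1)$, while $\psi_t(z)/t$ increases with $t$ and is at most $\log(1/z)$. For~(d), use $\psi_2(z)\ge\log(1/z)$ for $z\ge1/2$, and $\psi_2(z)\sim2\log(1/z)$ as $z\to1$.
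\end{proof}

\section{The Game with Perfect Information}\label{sec:game}

A sensor $s$ \emph{separates} $u$ and $v$ if $\dist(s,u)\ne\dist(s,v)$. A set $S$ of sensors partitions $V$ into \emph{classes}, two vertices being in the same class if no sensor separates them. Every sensor forms a class by itself. We say that $S$ \emph{resolves} $W$ if every class contains at most one vertex of $W$.

We use the equivalent form of the game given in~\cite[Section~4]{DEFMP}. A \emph{position} is the set $R$ of possible locations of the robber, and initially $R=V$. In each round the cops choose at most $k$ sensors. The robber then replaces $R$ by a non-empty intersection of $\Nn(R,1)$ with a class. The cops win when $|R|=1$.

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
A.a.s.\ $\zeta(G)\ge(1-o(1))\log_2d$. If $d-\log n\gg\log\log n$, then a.a.s.\ $\zeta(G)\ge(1-o(1))\kappa(\gamma)$.
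\end{theorem}

The robber has two strategies, one for each of $\kappa_1$ and $\kappa_2$. In the first she keeps the position large.

\begin{lemma}\label{lem:robber}
Let $G$ satisfy Lemma~\ref{lem:basic}(a) and~(b).
\begin{itemize}
\item[(a)] If every set of $k$ sensors has a class of size at least $2r$, then $\zeta(G)>k$.
\item[(b)] If $S$ has a class of size $m$, then $S\cup S_0$ has a class of size at least $2^{-|S_0|}m-2r$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|R|\ge r$, then a class of size at least $2r$ meets $\Nn(R,1)$ in more than $r$ vertices. This gives~(a). For~(b), let $s$ be a vertex and let $j$ be minimal with $|\Nn(s,j)|\ge r$. All but $2r$ vertices are at distance $j$ or $j+1$ from $s$. So after adding $s$, a class of size $m$ contains one of size $m'$ with $m'+2r\ge(m+2r)/2$. Now iterate.
\end{proof}

The class of vertices that give the most common report to every sensor may be empty, for example if the cops probe a vertex and all its neighbours. We therefore set a few sensors aside and handle them by Lemma~\ref{lem:robber}(b).

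\begin{lemma}\label{lem:large}
Suppose that $a_-d\to\infty$ and $\gamma>1/2$. Then a.a.s.\ every set of $k:=(1-\eps)\kappa_1(\gamma)$ sensors has a class of size at least $2r$.
\end{lemma}

\begin{proof}
Take $i$ and $b$ from Observation~\ref{obs}(a), and put $h:=\log(1/\gamma)$ and $f(y):=-\log(1-e^{-y})$. For every $x\in[a_-,a_+]$ we have
\begin{equation}\label{eq:h}
xb+f(xbd)\le h,\qquad xb\le\log2\le xbd.
\end{equation}
Taking $x=1$ gives $h\ge\max\{b,e^{-bd}\}\ge1/(ed)$. Hence $kb\le\log d$ and $k=O(d\log d)$.

\emph{Step 1: a union bound.} For a set $S'$ of at most $k$ sensors define
\[
U:=\Nn(S',i-1),\quad X_s:=\Nn(s,i)\setminus U,\quad\nu_1:=(1-p)^{|U|},\quad\nu_2:=\prod_{s\in S'}\big(1-e^{-p|X_s|}\big).
\]
By Lemma~\ref{lem:spheres}, $|U|\le4kbn/d=o(n)$. Let $\nu:=d^{-1+\eps/2}$. We claim that a.a.s.\ every $S'$ with $\nu_1\nu_2\ge\nu$ has a class of size at least $n\nu/8$.

First expose $\Nn(S',i-2)$, which determines $U$ and $\nu_1$. The size of $Z:=V\setminus\Nn(S',i)$ is then binomial with mean at least $n\nu_1/2$. If $\nu_1\ge\nu$, then $|Z|\ge n\nu_1/4$ with probability $1-e^{-\Omega(n\nu)}$. Next expose $U$, which determines $Z$ and the sets $X_s$. The pairs between $Z$ and these sets are still unexposed. By Harris's inequality, each vertex of $Z$ independently has a neighbour in every $X_s$ with probability at least $\nu_2$. Such a vertex is at distance $i+1$ from every $s\in S'$.

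So the claim fails for a given $S'$ with probability $e^{-\Omega(n\nu)}$. This suffices, because $k\log n\le nd^{-i}\log d\log n\ll n\nu$. For $i\ge2$ the last inequality follows from $d\ge\log n$, and for $i=1$ from $d^2\ge n\log2$.

\emph{Step 2: the size of $X_s$.} From now on $G$ is a fixed graph with all the properties proved so far. Let $|S|=k$ and $S'\subseteq S$. For $s\in S$, write $\deg(s)=(1+O(\eta))x_sd$ with $x_s\in[a_-,a_+]$. Put $y_s:=x_sbd$, and let $e_s$ be the number of neighbours of $s$ in $S$. Note that $i\to\infty$ if $d<\log^2n$, so Lemma~\ref{lem:spheres} gives
\begin{equation}\label{eq:nu1}
-\log\nu_1\le(1+o(1))\sum_{s\in S'}x_sb.
\end{equation}
Each sensor $s'$ adjacent to $s$ removes at most $4d^{i-1}=4b/p$ vertices from $\Ss(s,i)$. For the other sensors we use Lemma~\ref{lem:overlap}(c). Together they reduce $p|X_s|$ by
\[
O\big(k(b\log d+by_s)/d\big)=O(y_s\log^2d/d).
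\]
Since $d(1-e^{-y_s/d})\ge y_s/3$ by~\eqref{eq:h}, Lemma~\ref{lem:spheres} yields
\[
p|X_s|\ge(1-O(\eta))\,d\,(1-e^{-y_s/d})-4be_s.
\]
If $y_s>\log^2d$, this is at least $\frac15\log^2d$, as $be_s\le\log d$. All such sensors together contribute $o(1)$ to $-\log\nu_2=\sum_sf(p|X_s|)$. For the remaining sensors,
\begin{equation}\label{eq:Xs}
p|X_s|\ge y_s-4be_s-o(1).
\end{equation}

\emph{Step 3: the choice of $S'$.} We find $S_0\subseteq S$ of size $o(\log d)$ such that $S':=S\setminus S_0$ satisfies
\begin{equation}\label{eq:nu2}
-\log\nu_2\le(1+o(1))\sum_{s\in S'}f(y_s)+o(\log d).
\end{equation}
If $d>n^{2/3}$, then all $y_s$ exceed $\log^2d$ and $S_0:=\emptyset$ works. Otherwise let $H$ consist of the $\min\{k,d^{1/10}\}$ sensors with the largest $e_s$. By Lemma~\ref{lem:basic}(c),
\[
\sum_{s\in H}be_s\le16bk\le16\log d.
\]
In particular $be_s=o(1)$ for $s\notin H$. Whenever $be_s=o(1)$, the right side of~\eqref{eq:Xs} is $y_s-o(1)$, and $f(y_s-o(1))\sim f(y_s)$. Let $y_0:=a_-bd$. There are two cases.

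If $y_0=O(1)$, then $b\to0$ since $a_-d\to\infty$. Also $h=\Omega(1)$, so $k=O(\log d)$. Let $S_0:=\{s\in H:be_s>\sqrt b\}$. Then $|S_0|\le16k\sqrt b=o(\log d)$, and $be_s=o(1)$ on $S'$.

If $y_0\to\infty$, let $S_0:=\{s\in H:be_s>y_0/10\}$, so again $|S_0|=o(\log d)$. For $s\in H\setminus S_0$ with $y_s\le\log^2d$, the inequality $e^u\le1+ue^u$ and~\eqref{eq:Xs} give
\[
f(p|X_s|)\le(1+o(1))e^{-y_s+4be_s}\le(1+o(1))\big(f(y_s)+4be_se^{-y_0/2}\big).
\]
The last terms sum to $o(\log d)$. This proves~\eqref{eq:nu2} in both cases.

By \eqref{eq:h}, \eqref{eq:nu1} and~\eqref{eq:nu2}, we have $-\log(\nu_1\nu_2)\le kh+o(\log d)\le(1-\eps/2)\log d$. So $S'$ has a class of size at least $n\nu/8$. By Lemma~\ref{lem:robber}(b), $S$ has one of size at least $d^{-o(1)}n\nu-2r\ge2r$.
\end{proof}

In her second strategy the robber only keeps two possible locations alive.

\begin{lemma}\label{lem:twins}
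Suppose that $\log d\ge(1+c)\log\log n$ for a constant $c>0$, and that $d^{i+1}/n\to y\in(0,\infty)$. Let $z:=\max\{e^{-y},1-e^{-y}\}$ and $k:=(1-\eps)\kappa_2(z)$. Then a.a.s., for every vertex $u$ and every set $S$ of $k$ sensors, two neighbours of $u$ are in the same class.
\end{lemma}

\begin{proof}
Here $k=O(\log d)$, all degrees are $(1+o(1))d$, and $p|\Nn(s,i)|=y+o(1)$ for all $s$. Also $|\Ss(s,i+1)|=\Omega(n)$. So after exposing $\Nn(s,i)$, a vertex outside $\Nn(s,i+1)$ has no neighbour in $\Ss(s,i+1)$ with probability $e^{-\Omega(d)}=o(n^{-2})$. Hence a.a.s.\ the diameter is at most $i+2$.

Sensors near $u$ are of little use. Suppose that $\dist(s,u)=j\le i$. For $j'\in\{j-1,j\}$, the number of neighbours of $u$ in $\Ss(s,j')$, after exposing $\Nn(s,j'-1)$, is binomial with mean $O(1)$. By~\eqref{eq:chern}, a.a.s.\ for all such $s$ and $u$, all but $8\log n$ neighbours of $u$ are at distance $j+1$ from $s$.

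Let the \emph{excess} of a set be its size minus the number of classes that it meets. Deleting a vertex lowers the excess by at most $1$. It therefore suffices to prove the following for all $u$ and all $S'$ with $|S'|\le k$ and $u\notin\Nn(S',i)$: the neighbourhood of $u$ has excess greater than $8k\log n$ with respect to $S'$.

Fix $u$ and $S'$, and expose $\Nn(S',i-1)$. For $w\notin\Nn(S',i)\cup\{u\}$, let $\xi(w)\in\{0,1\}^{S'}$ record which of the sets $\Nn(s,i)$ contain a neighbour of $w$. By the bound on the diameter, vertices with the same pattern are in the same class. Let $N_\xi$ count such vertices $w$ that are adjacent to $u$ and have $\xi(w)=\xi$. Together with the number of those not adjacent to $u$, these counts are multinomial.

By Lemma~\ref{lem:overlap}(a), only $O(k^2d^{i-1}\log d)=o(1/p)$ vertices lie in $\Nn(S',i-1)$ or in two of the sets $\Nn(s,i)$. Consider the event that $w$ avoids these vertices and has the required adjacencies to the remaining disjoint parts. It shows that
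\[
\mu_\xi:=\E N_\xi\ge d^{-o(1)}\nu_\xi,\qquad\text{where}\quad\nu_\xi:=d\prod_{s\in S'}\pi_{\xi_s},\quad\pi_0:=e^{-y},\quad\pi_1:=1-e^{-y}.
\]

Let $X:=\sum_\xi(N_\xi-1)_+$, which is a lower bound for the excess. For an absolute constant $c_0>0$,
\[
\E e^{-(N_\xi-1)_+}\le\exp(-c_0\min\{\mu_\xi,\mu_\xi^2\}).
\]
Indeed, for $\mu_\xi\ge4$ the left side is at most $e\,\E e^{-N_\xi}\le e^{-\mu_\xi/3}$, and for $\mu_\xi<4$ we have $\Prob(N_\xi\ge2)=\Omega(\mu_\xi^2)$. Negative association and Markov's inequality give
\begin{equation}\label{eq:excess}
\Prob(X\le8k\log n)\le\exp\big(8k\log n-d^{-o(1)}\Sigma\big),\qquad\Sigma:=\sum_\xi\min\{\nu_\xi,\nu_\xi^2\}.
\end{equation}

To bound $\Sigma$, let $t$ minimize $\Psi(t):=\log\sum_\xi\nu_\xi^t=t\log d-|S'|\psi_t(z)$ on $[1,2]$. Then $(1-t)\Psi'(t)\ge0$ and $(2-t)\Psi'(t)\ge0$. Choose $\xi$ with probability $\nu_\xi^te^{-\Psi(t)}$. Its coordinates are independent, so $\log\nu_\xi$ has mean $\Psi'(t)$ and variance $O(k)$. With probability at least $1/2$ it is within $O(\sqrt k)$ of its mean, and then $\min\{\nu_\xi,\nu_\xi^2\}\ge\nu_\xi^te^{-O(\sqrt k)}$. Thus $\Sigma\ge d^{-o(1)}e^{\Psi(t)}$. By the choice of $k$,
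\[
\Psi(t)\ge\log\log n+\eps(t\log d-\log\log n)=\log\log n+\Omega(\log d).
\]
Hence the probability in~\eqref{eq:excess} is $\exp(-d^{\Omega(1)}\log n)$. There are at most $n^{k+2}$ choices of $u$ and $S'$, so the union bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:robber}, with $S=\emptyset$ in part~(b), gives $\zeta(G)\ge\log_2(n/(4r))\sim\log_2d$.

Now let $d-\log n\gg\log\log n$. If $\gamma\le1/2$, then $\kappa_1(\gamma)\le\log_2d$. If $\gamma>1/2$, apply Lemmas~\ref{lem:large} and~\ref{lem:robber}(a). In both cases $\zeta(G)\ge(1-o(1))\kappa_1(\gamma)$.

For $\kappa_2$, Observation~\ref{obs}(d) lets us assume that $\gamma$ is bounded away from $1$ and that $\log d\ge(1+c)\log\log n$. Then $a_\pm\to1$, and by Observation~\ref{obs}(b) and~(c), Lemma~\ref{lem:twins} applies with $\kappa_2(z)\sim\kappa_2(\gamma)$. In every round $\Nn(R,1)$ contains the neighbourhood of some vertex. So the robber can always choose a position with at least two vertices.
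\end{proof}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
The following hold a.a.s.
\begin{itemize}
\item[(I)] If $\gamma\to1$, then $\zeta(G)\le(1+o(1))\kappa_1(\gamma)$.
\item[(II)] Suppose that $x\in[a_-,a_+]$, $xd\to\infty$ and $xd^{i+1}/n\to y\in(0,\infty)$. Then $\zeta(G)\le(1+o(1))\kappa(z)$, where $z:=\max\{e^{-y},1-e^{-y}\}$.
\end{itemize}
\end{theorem}

We treat the two cases together. In case~(I), take $i$ from Observation~\ref{obs}(a), and choose $x\in[a_-,a_+]$ to maximize $q:=xb+e^{-xbd}$. In both cases $i\ge1$, $b:=d^i/n\to0$ and $xd\to\infty$. In case~(I) we have $q\sim1-\gamma$ and $q\ge\max\{b,1/d\}$.

Let $k:=(1+\eps)\kappa_1(\gamma)$ in case~(I) and $k:=(1+\eps)\kappa(z)$ in case~(II). Then $k=\Omega(\log d)$ and $k=O(d\log d)$. We show that $k+o(k)$ sensors suffice.

Take $D\sim xd$ from Lemma~\ref{lem:degrees}(b), and let $P$ be the set of vertices of degree $D$. Most sensors will be drawn from $P$. Call a vertex \emph{typical} if its degree is within $\delta d$ of $d$, where $\delta:=1/\log^2k$.

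\begin{lemma}\label{lem:pool}
Fix $\ell\ge2$. A.a.s.\ $G$ is such that a uniformly random $s\in P$ has the following properties, with uniform error terms.
\begin{itemize}
\item[(I)] It separates any two given typical vertices with probability at least $(2-o(1))q$.
\item[(II)] For any set $W$ of at most $\ell$ typical vertices, the events $\dist(s,w)>i+1$, for $w\in W$, have a joint law within $o(1)$ of that of independent events of probability $e^{-y}$.
\end{itemize}
\end{lemma}

\begin{proof}
The events $s\in P$ form a read-$2$ family, so a.a.s.\ $|P|\sim\lambda_D$. Fix $W$ with $|W|\le\ell$, and $j\in\{i-1,i\}$. Expose $F:=\Nn(W,j-1)$ and let $X_w:=\Nn(w,j)\setminus F$. Suppose that the vertices of $W$ are typical. By Lemmas~\ref{lem:spheres} and~\ref{lem:overlap}(a), we have $|F|=O(bn/d)$ and $|X_w|\le(1+\delta+O(\eta))d^j$. Moreover, the union of any $m$ of the sets $X_w$ has size $(m+o(1))d^j$.

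A vertex $s\notin\Nn(W,j)$ has no neighbour in $F$, and its other pairs are unexposed. Since $p|F|=O(b)$ and $D|F|/n=O(b)$, it has degree $D$ with probability $(1+O(b))\lambda_D/n$. Given this, its neighbourhood is a uniformly random $D$-subset of $V\setminus(F\cup\{s\})$. It misses a given subset $X$ of size $O(bn)$ with probability
\begin{equation}\label{eq:miss}
\exp\big(-(1+O(b))D|X|/n\big).
\end{equation}
Note that $\dist(s,w)=j+1$ if $s$ has a neighbour in $X_w$, and $\dist(s,w)>j+1$ otherwise.

Prescribe which sets $X_w$ are hit, and suppose that this pattern has conditional probability at least $\pi=\Omega(\max\{1/d,d/n\})$. The events that $s$ has degree $D$ and shows this pattern form a read-$2$ family, and $\pi\lambda_D\gg\log n$. So with probability $1-n^{-\omega(1)}$, at least $(1-o(1))\pi\lambda_D$ of them occur. A.a.s.\ this holds for all $W$ and all such patterns.

In case~(II) take $j=i$. By~\eqref{eq:miss}, any $m$ of the sets $X_w$ are all missed with probability $e^{-my}+o(1)$. By inclusion--exclusion, every pattern has its product probability up to $o(1)$. The resulting lower bounds on the frequencies in $P$ sum to $1-o(1)$, so they are tight.

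In case~(I) let $W=\{u,v\}$. We may ignore either term of $q$ if it is $o(q)$, and otherwise assume that it is $\Omega(q)$. For $j=i-1$, by~\eqref{eq:miss}, $X_u$ is hit and $X_v$ is missed with probability $(1+o(1))xb$. For $j=i$ we may assume that $xbd=O(\log(1/q))$. Since $b\le q$ and $1/q\le k$, we have $(\delta+d^{-1/12}+b)\log(1/q)\to0$. So the same pattern has probability at least
\[
(1-o(1))e^{-xbd}-e^{-(2-o(1))xbd}\sim e^{-xbd}.
\]
These two events, and the two obtained by exchanging $u$ and $v$, are disjoint. Each of them implies that $s$ separates $u$ and $v$.
\end{proof}

Let $\theta:=d^{-\eps/3}$. In case~(I) let $\ell:=2$. In case~(II) let $\ell$ be a constant that is large in terms of $\eps$ and $z$.

\begin{lemma}\label{lem:shrink}
A.a.s., for any two sets $R,R'\subseteq V$ there is a set of at most $k$ sensors such that every class contains at most $\max\{\ell-1,\theta|R|\}$ typical vertices of $\Nn(R,1)$, and at most $\max\{\ell-1,\theta|R'|\}$ typical vertices of $\Nn(R',1)$.
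\end{lemma}

\begin{proof}
Choose $k$ sensors from $P$ independently and uniformly. By Lemma~\ref{lem:pool}, $\ell$ given typical vertices lie in one class with probability at most $(1-(2-o(1))q)^k$ in case~(I), and at most $(3z^\ell)^k$ in case~(II). Both bounds are at most $d^{-\ell(1+\eps/2)}$.

Let $W$ be a set of typical vertices. With probability at least $2/3$, at most $3|W|^\ell d^{-\ell(1+\eps/2)}$ of its $\ell$-subsets lie within a class. A class with $m\ge\ell$ vertices of $W$ contains at least $(m/\ell)^\ell$ such subsets. So with probability at least $2/3$,
\begin{equation}\label{eq:shrink}
\text{every class has at most }\max\{\ell-1,\,3\ell d^{-1-\eps/2}|W|\}\text{ vertices of }W.
\end{equation}
Apply this to both neighbourhoods, using $|\Nn(R,1)|\le4d|R|$.
\end{proof}

In case~(II) the cops need a separate last round.

\begin{lemma}\label{lem:end}
In case~(II), a.a.s.\ every set $W$ of at most $4\ell d$ typical vertices is resolved by some set of at most $k+\ell$ sensors.
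\end{lemma}

\begin{proof}
Choose $k=O(\log d)$ random sensors as above. Let $W'$ be the set of vertices of $W$ that share their class with another vertex of $W$. For a vertex $w$, record which sensors are at distance more than $i+1$ from it. Let $\pi_\xi$ be the probability of a pattern $\xi\in\{0,1\}^k$ under the product law of Lemma~\ref{lem:pool}. One given vertex of $W$ has pattern $\xi$ with probability $d^{o(1)}\pi_\xi$, and two given vertices both have it with probability $d^{o(1)}\pi_\xi^2$. Hence, for $1\le t\le2$,
\[
\E|W'|\le d^{o(1)}\sum_\xi\min\{d\pi_\xi,(d\pi_\xi)^2\}\le d^{t+o(1)}e^{-k\psi_t(z)}.
\]
If $\log d\gg\log\log n$, then $t=2$ and Observation~\ref{obs}(c) give $\E|W'|=o(1)$, and we are done.

Otherwise $\log d/\log\log n\to\alpha\in[1,\infty)$. There is a fixed $t\in(1,2]$ with
\[
k\psi_t(z)\ge(1+\eps/2)(t\log d-\log\log n).
\]
If $\alpha=1$, take $t=2$ and use Observation~\ref{obs}(d). If $\alpha>1$, take the minimizer of $(t\alpha-1)/\psi_t(z)$. It follows that $\E|W'|=o(m)$, where $m:=\log^{1-c}n$ and $c:=\eps(t-1)/3$. By~\eqref{eq:shrink}, we can fix sensors for which $|W'|\le m$ and every class has fewer than $\ell$ vertices of $W$.

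We claim that a.a.s., for every set $W'$ of at most $m$ typical vertices and every $W''\subseteq W'$, some vertex separates each element of $W''$ from each element of $W'\setminus W''$. This will finish the proof. Indeed, number the vertices of $W'$ within each class by $1,\dots,\ell-1$, and use one more sensor for each number.

To prove the claim, choose $j$ with $n/d^2\le d^j<n/d$, and expose $\Nn(W',j-1)$. Since $m\log d=o(d)$, Lemmas~\ref{lem:spheres} and~\ref{lem:overlap}(a) show that for each $w\in W'$ at least $d^j/2$ vertices of $\Ss(w,j)$ lie outside $\Nn(W'\setminus\{w\},j)$. Also $|\Nn(W',j)|\le4mn/d=o(n)$. So each vertex outside $\Nn(W',j)$ is, independently and with probability at least
\[
(3d)^{-m}(1-p)^{4mn/d}=n^{-o(1)},
\]
at distance $j+1$ from all of $W''$ and at a greater distance from the rest of $W'$. The claim fails for a given pair $W''\subseteq W'$ with probability $\exp(-n^{1-o(1)})$, and there are only $n^{O(m)}$ pairs.
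\end{proof}

If $d\ge\log^2n$, then all vertices are typical and these lemmas already give Theorem~\ref{thm:upper}. For smaller $d$, sensors from $P$ may give very little information about atypical vertices. We will remove these vertices slowly, using the fact that they form small and widely separated groups.

Let $L:=\lceil\log^5k\rceil$ and $T:=\lceil d^{1/3}\rceil$. Join two atypical vertices if their distance is at most $2T$, and call the components of this auxiliary graph \emph{clusters}. Every vertex of $G$ is within distance $T$ of at most one cluster. Choose $j$ with $n/d^3\le d^j<n/d^2$, and put $\chi:=(4d^4)^{-L}$.

\begin{lemma}\label{lem:clusters}
If $d<\log^2n$, then the following hold a.a.s.
\begin{itemize}
\item[(a)] Every cluster has at most $L$ vertices.
\item[(b)] Let $M\ge10$, and let $\Aa$ be a family of at most $M$ clusters. There is a set $S^*$ of at most $L$ vertices such that $\Nn(S^*,j)$ contains at least $\chi|\Aa|$ members of $\Aa$, while each ball $\Nn(s,j)$ with $s\in S^*$ meets at most $M/2$ members of $\Aa$.
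\end{itemize}
\end{lemma}

\begin{proof}
A larger cluster yields a tree in $G$ with $m\le2TL+1=o(\delta d)$ vertices, $L+1$ of which are atypical. For each of these, the number of neighbours outside the tree differs from its mean by at least $\delta d/2$. These events are independent. The expected number of such trees is therefore at most
\[
\sum_{m\le2TL+1}n(2ed)^m\big(2e^{-\delta^2d/12}\big)^{L+1}\le n\,e^{o(d)-(d\log k)/13}=o(1).
\]
This proves~(a).

For~(b), call $s$ \emph{light} if $\Nn(s,j)$ meets at most $M/2$ members of $\Aa$. Let $u$ lie in a member of $\Aa$. By Lemma~\ref{lem:spheres}, $|\Nn(u,j)|\ge d^{j-1}/2$. By Lemma~\ref{lem:overlap}(b), $|\Nn(u,j)\cap\Nn(v,j)|=O(d^{j-2}\log d)$ for every $v$ in another cluster. So for a uniformly random $s\in\Nn(u,j)$, the ball $\Nn(s,j)$ meets on average at most $1+O(ML\log d/d)\le M/4$ members of $\Aa$. Hence at least $d^{j-1}/4\ge n/(4d^4)$ vertices of $\Nn(u,j)$ are light.

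By averaging, for any set of such vertices $u$, some light vertex is within distance $j$ of at least a proportion $1/(4d^4)$ of them. List each cluster as a sequence of $L$ vertices, allowing repetitions. Apply the last statement to the first vertices of all clusters in $\Aa$, then to the second vertices of those clusters whose first vertex was covered, and so on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a graph with all the above properties. If every vertex is typical, the cops apply Lemma~\ref{lem:shrink} until $|R|<\ell$. In case~(I) they have then won, and in case~(II) they win in the next round by Lemma~\ref{lem:end}. So assume that $d<\log^2n$. As $L=O(\log^5d)$, we have $\theta L\to0$ and $4L\theta^T\le\chi$.

Call a position $R$ \emph{$M$-small} if $|R|\le4LM$ and at most $M$ clusters are within distance $T$ of $R$. The initial position is $n$-small. Let $M_0:=2\ell+6$. We show that from an $M$-small position $R_0$ with $M>M_0$, the cops can win or reach an $(M-1)$-small position within $T$ rounds.

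Let $\Aa$ be the family of clusters within distance $T$ of $R_0$, and take $S^*$ from Lemma~\ref{lem:clusters}(b). Call the members of $\Aa$ that are contained in $\Nn(S^*,j)$ \emph{watched}. For $T$ rounds the cops keep sensors on $S^*$, and on all vertices of $2\ell$ unwatched members of $\Aa$ (or of all of them, if there are fewer). Call the members of $\Aa$ that are neither watched nor occupied \emph{free}. There are at most $\max\{0,(1-\chi)M-2\ell\}$ free clusters.

Let $R_\tau$ be the position after round $\tau$. Put $Y_0:=R_0$, and let $Y_\tau$ be the set of typical vertices in $R_\tau\cap\Nn(Y_{\tau-1},1)$. In round $\tau$ the cops also use the sensors given by Lemma~\ref{lem:shrink} for $R_{\tau-1}$ and $Y_{\tau-1}$. For $\tau\le T$, all atypical vertices of $R_\tau$ lie in members of $\Aa$. By induction, for $1\le\tau\le T$ the set $R_\tau$ has at most $\max\{\ell,4\theta LM\}$ typical vertices, and
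\[
|R_\tau|\le2LM\le4L(M-1),\qquad|Y_\tau|\le\max\{\ell,4\theta^\tau LM\}.
\]
It remains to count the clusters near the position.

Suppose first that in some round $\tau$ a sensor $s\in S^*$ reports a distance of at most $j$. Then $R_\tau\subseteq\Nn(s,j)$, so $R_\tau$ meets at most $M/2$ clusters. Each typical vertex of $R_\tau$ is within distance $T$ of at most one further cluster. The total is at most $M/2+\max\{\ell,4\theta LM\}\le M-1$, so $R_\tau$ is $(M-1)$-small.

Suppose now that this never happens and that the cops do not win. Then $R_1,\dots,R_T$ meet only free clusters. Every $v\in R_T$ is the end of a sequence $v_0,\dots,v_T$ with $v_\tau\in R_\tau$ and $\dist(v_{\tau-1},v_\tau)\le1$. If $v\notin Y_T$, then some $v_\tau$ with $\tau\ge1$ is atypical. Its cluster is free, and it is the only cluster within distance $T$ of $v$. So the number of clusters within distance $T$ of $R_T$ is at most
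\[
\max\{0,(1-\chi)M-2\ell\}+|Y_T|\le\max\{0,(1-\chi)M-2\ell\}+\ell+\chi M\le M-1.
\]
Thus $R_T$ is $(M-1)$-small.

The cops therefore win or reach an $M_0$-small position $R$. They then occupy all clusters within distance $T$ of $R$ for two rounds. In the first of these they also apply Lemma~\ref{lem:shrink}. Either they win, or the new position consists of at most $\max\{\ell-1,4\theta LM_0\}=\ell-1$ typical vertices. In case~(I) this is a win. In case~(II) they win in the second round by Lemma~\ref{lem:end}. They never use more than $k+\ell+(M_0+1)L=(1+o(1))k$ sensors.
\end{proof}

We can now deduce the first three results of Section~\ref{sec:results}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:window}]
The lower bounds in both theorems are given by Theorem~\ref{thm:lower}. For the upper bound in Theorem~\ref{thm:main}, use Theorem~\ref{thm:upper}(I) if $\gamma\to1$. Otherwise choose $x$ with $\gamma(x)=\gamma$. Then $xd\ge a_-d\to\infty$, and Theorem~\ref{thm:upper}(II) applies by Observation~\ref{obs}(b) and~(c).

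In parts (i) and~(ii) of the corollary we have $\gamma\to1$, so $\kappa(\gamma)\sim\log d/\max_x(xb+e^{-xbd})$ with $b=d^i/n$. In~(i) the exponential term is $o(b)$. In~(ii) we have $a_\pm=1+o(1/\log d)$, so $e^{-xbd}\sim e^{-bd}$ unless $bd\ge2\log d$, in which case both are $o(b)$. Part~(iii) follows from Observation~\ref{obs}(b) and~(c), together with $\psi_t(1/2)=(t-1)\log2$.

In Theorem~\ref{thm:window} we have $a_-d=O(1)$ and $a_+\to e$. Take $x:=\min\{a_+,(n\log2)/d^{i+1}\}$. Then $xd\to\infty$, and Theorem~\ref{thm:upper}(II) applies with $y=\min\{eA,\log2\}$ and $z=e^{-y}$. By Observation~\ref{obs}(d), $\kappa(z)\sim(\log d)/y$.
\end{proof}

\section{Comparison with the Metric Dimension}\label{sec:beta}

In this section $d=n^{\alpha+o(1)}$ with $1/2<\alpha<1$. A.a.s.\ $G$ has diameter two, so two vertices outside $S$ are in the same class exactly when they have the same neighbours in $S$. For $k=\Theta(\log d/p)$ we have $(1-p)^k\sim e^{-pk}$ and $\binom nk\le d^k$.

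We need a result of Glebov, Liebenau and Szab\'o~\cite[Theorem~1.1 and Section~2.1]{GLS}. Let $E_k$ be the expected number of dominating sets of size $k$, and let $k^*:=1+\min\{k:E_k\ge1/d\}$. In our range of $p$ they prove that
\[
pk^*=\log d-2\log\log d+o(1),\qquad E_{k^*}\le\exp(O(\log^2n)),
\]
and that a.a.s.\ $G$ has a dominating set of size $k^*$.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
\emph{Lower bound on $\zeta$.} Let $pk=\log d-2\log\log d-3$. The number of vertices not dominated by a given $k$-set is binomial with mean $\mu\sim e^3\log^2d/p$, so $\mu\ge20k\log d$. It is below $\mu/2$ with probability at most $2d^{-5k/3}$. Hence a.a.s.\ every $k$-set has a class of size at least $\mu/2\ge2r$, and Lemma~\ref{lem:robber}(a) applies.

\emph{Upper bound on $\zeta$.} Condition on a given set $S$ of size $k^*$ being dominating. The other vertices then choose their neighbourhoods in $S$ independently. Each possible neighbourhood has probability $O(p(1-p)^{k^*})=O(\log^2n/n)$. So $m:=\lceil\log^3n\rceil$ vertices share a neighbourhood with probability at most
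\[
\binom nm\big(O(\log^2n/n)\big)^{m-1}\le e^{-m}.
\]
Since $E_{k^*}e^{-m}\to0$, a.a.s.\ some set of $k^*$ sensors has only classes of size less than $m$. The cops use it in the first round.

In the second round they must resolve a set $W$ of at most $4dm$ vertices. By~\eqref{eq:chern}, a.a.s.\ every pair of vertices is separated by at least $2d(1-o(1/\log n))$ vertices. Choose $k'$ uniformly random sensors, where $pk'=\log d-3\log\log d$. On average they leave $O(|W|^2e^{-2pk'})=O(\log^{12}n)$ pairs in $W$ unseparated. Adding one vertex from each such pair resolves $W$ with fewer than $k^*$ sensors. So $\zeta(G)\le k^*$.

\emph{Lower bound on $\beta$.} Let $pk=\log d-\log\log d-2$. If a $k$-set $S$ resolves $V$, then at most $k$ vertices outside $S$ have exactly one neighbour in $S$. The number of such vertices is binomial with mean $(n-k)kp(1-p)^{k-1}\sim e^2k\log d$. By~\eqref{eq:chern}, it is at most $k$ with probability at most $d^{-2k}$. So a.a.s.\ no $k$-set resolves $V$.

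\emph{Upper bound on $\beta$.} We use an alteration, as is done for identifying codes in~\cite{FP}. Fix a set $S$ of size $k$, where $pk=\log d+\log\log d$. The expected number of undominated vertices is $O(n/(d\log d))=o(1/p)$. The expected number of pairs outside $S$ with the same non-empty neighbourhood in $S$ is at most
\[
n^2\big(((1-p)^2+p^2)^k-(1-p)^{2k}\big)=O(n^2e^{-2pk}kp^2)=o(1/p).
\]
Adding all these vertices to $S$ a.a.s.\ gives a resolving set of size $k+o(1/p)$.
\end{proof}

\end{document}
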